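\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\qed}{\hfill $\Box$ \vspace{\baselineskip}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\rd}{{\rm d}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
{\huge A least squares proof of Conjecture 9.1}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
Park and Talagrand recently presented a proof of a strong form of Talagrand's
Conjecture 9.1. We give a simpler one. The reciprocal of the measure of a
hereditary family is the minimum of a weighted sum of squares, and the theorem
follows by exchanging this minimum with an integral.
\end{abstract}

\section{Introduction}

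Write $[N]=\{1,\ldots,N\}$, and identify a subset of $[N]$ with its indicator
vector in $\{0,1\}^N$. For $0<q<1$, let $\mu_q$ be the law of the random set that
contains each point independently with probability $q$, and let
$\bar q=q/(1-q)$ be the corresponding odds. Thus
\begin{equation}\label{mu}
\mu_q(\{I\})=(1-q)^N\,\bar q^{\,|I|}.
\end{equation}
Given a family $A$ of subsets of $[N]$, let $A^{(2)}$ consist of the sets that are
contained in no union of two members of $A$. Talagrand \cite{small} asked in what
sense $A^{(2)}$ must be small when $\mu_p(A)$ is large. One of his notions of
smallness is expressed through the families $H_I=\{J\subset[N];\ I\subset J\}$.

\begin{df}
Let $\rho>0$. We call a probability measure $\nu$ on $\{0,1\}^N$ $\rho$-spread when
$\nu(H_I)\leq\rho^{|I|}$ for all $I\subset[N]$. A family that carries no such
measure is called weakly $\rho$-small.
\end{df}

Li \cite{li} proved that $A^{(2)}$ is weakly $p$-small as soon as $\mu_p(A)>1/2$.
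Two preprints of OpenAI \cite{oa1,oa2} have since treated the stronger notion of
smallness of \cite{small}, which is defined by explicit covers. This note concerns
a different strengthening of Li's theorem, an inequality for the projections of
$A$. Its proof uses none of these results.

\section{Projections}

From now on $0<p<1$, and $A$ is nonempty and hereditary: every subset of a member
of $A$ is a member of $A$. For $J\subset[N]$ and $0<q<1$, put
\[
\theta_{q,J}(A)=\mu_q(\{L\subset[N];\ L\cap J\in A\}).
\]
This is the measure of the projection $\{S\in A;\ S\subset J\}$ in the cube
$\{0,1\}^J$. It is positive because $\emptyset\in A$, and it equals $\mu_q(A)$ when
$J=[N]$.

Inequality \eqref{log} below is the main theorem of Park and Talagrand
\cite[Theorem 2.1]{pt}, who attribute its proof to the AI model GPT-6 Astra. It
settles Conjecture 9.1 of \cite{small}.

\begin{teo}\label{main}
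Let $0<\alpha<1$ and $\rho=\bar p/\bar\alpha=p(1-\alpha)/((1-p)\alpha)$. Every
$\rho$-spread probability measure $\nu$ satisfies
\begin{equation}\label{rec}
\int\frac{\rd\nu(J)}{\theta_{\alpha,J}(A)}\leq\frac1{\mu_p(A)},
\end{equation}
and consequently
\begin{equation}\label{log}
\log\mu_p(A)\leq\int\log\theta_{\alpha,J}(A)\,\rd\nu(J).
\end{equation}
\end{teo}

\begin{cor}[\cite{li,pt}]
If $\mu_p(A)>1/2$, the family $A^{(2)}$ is weakly $\bar p$-small.
\end{cor}

\noindent{\bf Proof.} When $J\in A^{(2)}$ and $L\subset J$, at most one of $L$ and
$J\setminus L$ lies in $A$, so $\theta_{1/2,J}(A)\leq1/2$. If $A^{(2)}$ carried a
$\bar p$-spread measure, \eqref{rec} with $\alpha=1/2$ would give
$2\leq1/\mu_p(A)$. \qed

The weaker bound $\mu_p(A)\leq\int\theta_{\alpha,J}(A)\,\rd\nu(J)$ is due to Fang
and Wang \cite{fw}, who obtained it from a signed kernel modeled on Li's. The proof
of \eqref{log} in \cite{pt} extends the Fourier expansion of ${\sf 1}_A$ to
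$\mathbb{R}^N$ and evaluates it at a specially designed random point, in general
outside the cube. It then combines a second moment estimate with a vanishing lemma
for this extension. That argument also yields \eqref{rec}, although \eqref{rec} is
not stated there.

The proof below needs no transform of ${\sf 1}_A$, no kernel or auxiliary random
point, and no vanishing lemma. Instead, both sides of \eqref{rec} are given by one
formula, whose proof involves a single product measure. The parameters $p$ and
$\alpha$ meet only in the inequality $\bar\alpha^{|I|}\nu(H_I)\leq\bar p^{\,|I|}$,
which is the definition of a $\rho$-spread measure.

\section{Proofs}

Let $\cP$ be the set of real polynomials with constant term $1$ whose monomials
are indexed by members of $A$:
\[
f(x)=1+\sum_{S\in A,\ S\neq\emptyset}c_S\prod_{i\in S}x_i .
\]
We write $f(I)$ for the value of $f$ at the indicator vector of $I$. The point of
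the next lemma is that $\cP$ depends on neither $q$ nor $J$.

\begin{lem}\label{ls}
For every $0<q<1$ and $J\subset[N]$,
\[
\frac1{\theta_{q,J}(A)}=\min_{f\in\cP}\ \sum_{I\subset J}\bar q^{\,|I|}f(I)^2 .
\]
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.} Let $f\in\cP$ attain the minimum for
$q=p$ and $J=[N]$. Using the same $f$ as a competitor for $q=\alpha$ and each $J$,
we get
\[
\int\frac{\rd\nu(J)}{\theta_{\alpha,J}(A)}
\leq\sum_{I\subset[N]}\bar\alpha^{|I|}\nu(H_I)f(I)^2
\leq\sum_{I\subset[N]}\bar p^{\,|I|}f(I)^2
=\frac1{\mu_p(A)} .
\]
This is \eqref{rec}. Taking logarithms and applying Jensen's inequality gives
\eqref{log}. \qed

\noindent{\bf Proof of Lemma \ref{ls}.} Monomials with $S\not\subset J$ vanish at
every $I\subset J$. We may therefore replace the ground set by $J$ and $A$ by its
projection, and so assume that $J=[N]$.

Put $u_S(x)=\prod_{i\in S}(1-x_i/q)$, with $u_\emptyset=1$. Since $A$ is
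hereditary, the substitutions $x_i\mapsto1-x_i/q$ and their inverses preserve the
span of the monomials indexed by $A$. As each $u_S$ has constant term $1$, the
members of $\cP$ are exactly the polynomials
\[
f=\sum_{S\in A}m_Su_S\qquad\text{with}\qquad\sum_{S\in A}m_S=1 .
\]
Let $\E$ denote expectation under $\mu_q$. The variables $1-x_i/q$ are independent,
with mean $0$ and variance $1/\bar q$. Hence $\E u_Su_T=0$ for $S\neq T$, and
$\E u_S^2=\bar q^{\,-|S|}$. Using \eqref{mu} twice, and then the Cauchy--Schwarz
inequality,
\[
\sum_{I\subset[N]}\bar q^{\,|I|}f(I)^2
=\frac{\E f^2}{(1-q)^N}
=\sum_{S\in A}\frac{m_S^2}{\mu_q(\{S\})}
\geq\frac{\bigl(\sum_{S\in A}m_S\bigr)^2}{\mu_q(A)}
=\frac1{\mu_q(A)} .
\]
Equality holds for $m_S=\mu_q(\{S\})/\mu_q(A)$. \qed

\section*{Acknowledgment}

The closest earlier work is \cite{pt}, and the argument above arose by dualizing
the one given there. For the minimizer $f$ used in the proof of Theorem \ref{main},
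the numbers $\mu_p(A)(-\sqrt{\bar p})^{|I|}f(I)$ are the $p$-biased Fourier
coefficients of ${\sf 1}_A$. Both proofs thus reach the same bound on
$1/\theta_{\alpha,J}(A)$, and the contribution of this note is to obtain it as a
consequence of minimality. The use of orthogonality in this problem originates
with Li \cite{li}, and the averaging of a sum of squares against $\nu$ appears in
\cite{fw} and \cite{pt}. Lemma \ref{ls} is the classical extremal characterization
of a Christoffel function (see \cite{nevai}), applied to the polynomials indexed by
$A$. Testing a random quadratic form on one fixed minimizer is the familiar way of
proving that effective resistance is concave, a theorem of Shannon and Hagelbarger
\cite{sh}.

\end{document}
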